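\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\Ss}{\mathcal S}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\cov}{\mathrm{cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Solecki densities and packing indices characterize amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{43A07; 05D10; 05C48; 20F65; 28C10}
\keywords{Amenable group, Solecki density, partition, packing index, Haar null set}

\begin{document}
\begin{abstract}
The right Solecki densities of a subset $A$ of a group $G$ are the numbers $\sigma_R(A)=\inf_\mu\sup_{y\in G}\mu(Ay)$ and $\sigma^R(A)=\inf_F\sup_{y\in G}|F\cap Ay|/|F|$, where $\mu$ runs over finitely supported probability measures and $F$ over non-empty finite sets. On an amenable group both equal the upper Banach density. We prove that on every non-amenable group $G$, any two normalized monotone set functions $\alpha\le\beta$ on a finite set are realized, with arbitrarily small error, by $\sigma_R$ and $\sigma^R$ on the unions of cells of a partition of $G$. We also show that for every $\e>0$
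(1) $G=A\cup B$ for some sets with $\sigma^R(A)=\sigma^R(B)=0$,
(2) some set $A\subset G$ has $\sigma_R(A)=0$ and $\sigma^R(A)\ge 1-\e$,
(3) for all large $n$, the group $G$ has a partition into $n$ cells, each having at least $n^{3/2-\e}$ pairwise disjoint left shifts.
Each of these statements is therefore equivalent to non-amenability. In particular, every Solecki amenable group is amenable, and a group is amenable if and only if each of its partitions into $n$ cells, $n\in\IN$, has a cell of packing index at most $n$. This answers a question of Solecki and three questions of Protasov.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The upper Banach density on an amenable group can be expressed by two formulas which mention neither F\o lner sets nor invariant measures. They define the Solecki densities $\sigma_R$ and $\sigma^R$ on an arbitrary group, see Solecki \cite{Sol} and Banakh \cite{Ban}. On amenable groups these densities are equal and subadditive, so each partition into $n$ cells has a cell of density at least $1/n$, and this cell has at most $n$ disjoint shifts. All these properties fail for the free group $F_2$. Since a non-amenable group need not contain $F_2$ \cite{Ol}, this left open where the theory stops. Solecki and Protasov asked whether it stops exactly at amenability (Problems~\ref{pr:Sol} and \ref{pr:Prot} below).

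We show that it does. By Theorem~\ref{t:univ}, on a non-amenable group the values of the Solecki densities on the unions of cells of a finite partition obey no closed condition except monotonicity, normalization and the inequality $\sigma_R\le\sigma^R$. By Theorem~\ref{t:pack}, the bound $n$ on the number of disjoint shifts fails in every non-amenable group, and it fails by a power of $n$. The resulting characterizations of amenability, and an application to Haar null sets, are collected in Section~\ref{s:char}.

In place of free subgroups we use finite sequences whose operator norm is almost as small as that of free generators. Their existence is known from the theory of expanders \cite{BT}, \cite{JMRW}. We combine them with a fractional matching at the exact expansion constant to obtain sets of density zero, and with random hashing and the Lov\'asz Local Lemma to obtain disjoint shifts.

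\section{Densities and packing indices on groups}

A {\em density} on a set $C$ is a monotone function $\alpha:\mathcal P(C)\to[0,1]$ with $\alpha(\emptyset)=0$ and $\alpha(C)=1$. We put $[n]=\{1,\dots,n\}$ and write $\chi_A$ for the characteristic function of a set $A$.

Let $G$ be a group with unit $1_G$, and let $P_\w(G)$ be the set of finitely supported probability measures on $G$. The uniformly distributed measure on a non-empty finite set $F\subset G$ is denoted by $u_F$. For $\mu\in P_\w(G)$, $y\in G$ and $A\subset G$ let
$$\mu^y(A)=\mu(\{x\in G:xy\in A\}).$$
Thus $u_F^y(A)=|Fy\cap A|/|F|$, and the convolution of $\mu,\nu\in P_\w(G)$ satisfies
\begin{equation}\label{eq:conv}
(\mu*\nu)^y(A)=\sum_{x\in G}\nu(x)\,\mu^{xy}(A)=\sum_{g\in G}\mu(g)\,\nu^y(g^{-1}A).
\end{equation}
In this notation the {\em right Solecki densities} are
$$\sigma_R(A)=\inf_{\mu\in P_\w(G)}\sup_{y\in G}\mu^y(A)\quad\mbox{and}\quad\sigma^R(A)=\inf_{F}\sup_{y\in G}u_F^y(A),$$
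where $F$ runs over non-empty finite subsets of $G$. Clearly $\sigma_R\le\sigma^R$. A set $A$ is {\em right-Solecki null} if $\sigma^R(A)=0$.

The {\em packing index} $\pack(A)$ is the supremum of the cardinalities of sets $E\subset G$ for which the shifts $xA$, $x\in E$, are pairwise disjoint. The {\em covering number} $\cov(A)$ of a non-empty set $A$ is the least cardinality of a set $E$ with $EA=G$. By \cite[12.2]{Ban},
\begin{equation}\label{eq:pack}
\cov(AA^{-1})\le\pack(A)\le 1/\sigma^R(A)\quad\mbox{whenever }\sigma^R(A)>0.
\end{equation}

The following facts are due to Solecki \cite{Sol}; see also \cite[3.1, 3.6]{Ban}.

\begin{theorem}[Solecki]\label{t:Sol}
\begin{enumerate}
\item On an amenable group the densities $\sigma_R$ and $\sigma^R$ are equal and subadditive.
\item For every $\e>0$, each countable group containing $F_2$ has a subset $A$ with $\sigma_R(A)=0$ and $\sigma^R(A)>1-\e$.
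\end{enumerate}
\end{theorem}

Groups on which $\sigma_R$ is subadditive are called {\em Solecki amenable} in \cite{Ban}. The group $F_2$ is not one of them, being a union of two right-Solecki null sets \cite[3.2]{Ban}. The next question goes back to \cite[\S7]{Sol} and is repeated in \cite[\S3]{Ban}.

\begin{problem}[Solecki]\label{pr:Sol}
Does the subadditivity of $\sigma_R$ imply the amenability of $G$?
\end{problem}

Using a criterion of Emerson \cite{Em}, Banakh \cite[3.7]{Ban} proved that $G$ is amenable if and only if $\mathbb Z\times G$ is Solecki amenable. A related theorem of Moore \cite{Moore} says that amenability can be tested on one subset at a time. Protasov proposed several tests in terms of partitions \cite[12.6]{Ban}; their background is surveyed in \cite{BPS}.

\begin{problem}[Protasov]\label{pr:Prot}
Fix one of the conditions
\textup{(a)}~$\sigma^R(A)\ge 1/n$, \textup{(b)}~$\pack(A)\le n$, \textup{(c)}~$\cov(AA^{-1})\le n$, \textup{(d)}~$\sigma^R(A)>0$, \textup{(e)}~$\pack(A)<\w$.
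Suppose that for every $n$, each partition of a group $G$ into $n$ cells has a cell $A$ satisfying this condition. Must $G$ be amenable?
\end{problem}

We shall give affirmative answers to Problem~\ref{pr:Sol} and to Problem~\ref{pr:Prot}(a),(b),(d). The following lemma allows us to disregard finitely many shifts when estimating densities.

\begin{lemma}\label{l:finite}
Let $A$ be a subset of an infinite group $G$, and let $\mu\in P_\w(G)$. If $\mu^y(A)\le c$ for all $y$ outside a finite set $Y\subset G$, then $\sigma_R(A)\le c$. If in addition $\mu$ is uniformly distributed, then $\sigma^R(A)\le c$.
\end{lemma}

\begin{proof}
There are arbitrarily large finite sets $Z\subset G$ such that the sets $\supp(\mu)z$, $z\in Z$, are pairwise disjoint. By (\ref{eq:conv}), $(\mu*u_Z)^y(A)\le c+|Y|/|Z|$ for all $y\in G$. If $\mu$ is uniformly distributed, then so is $\mu*u_Z$.
\end{proof}

\section{Almost Ramanujan sequences in non-amenable groups}

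Let $\pi$ be the left regular representation of $G$ on $\ell_2(G)$, so that $\pi(g)\chi_X=\chi_{gX}$. For a finitely supported function $f:G\to[0,\infty)$ put $\pi(f)=\sum_gf(g)\pi(g)$. Since $|\pi(f)\xi|\le\pi(f)|\xi|$ pointwise, the operator norm is monotone:
\begin{equation}\label{eq:mono}
0\le f\le f'\quad\mbox{implies}\quad\|\pi(f)\|\le\|\pi(f')\|.
\end{equation}
We shall use two classical results.
\begin{itemize}
\item (Kesten \cite{Kes}) If $G$ is non-amenable, then $\|\pi(\nu)\|<1$ for some $\nu\in P_\w(G)$. Passing to convolution powers makes this norm arbitrarily small.
\item (Lubotzky, Phillips, Sarnak \cite{LPS}) For every prime $p\equiv1\pmod 4$ there are arbitrarily large finite connected $(p+1)$-regular graphs whose adjacency eigenvalues other than $p+1$ have absolute value at most $2\sqrt p$.
\end{itemize}

The next proposition is a form of the operator amplification theorem of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}, which builds on the wide replacement product of Ben-Aroya and Ta-Shma \cite{BT}, \cite{Ta}. Since we need no explicit construction, their idea admits a short implementation with random labels.

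\begin{proposition}\label{p:Ram}
Let $G$ be a non-amenable group and $0<\e<1$. For every sufficiently large $m$ there are elements $g_1,\dots,g_m\in G$, not necessarily distinct, such that
$$\Big\|\sum_{j=1}^m\pi(g_j)\Big\|^2\le m^{1+\e}.$$
\end{proposition}

\begin{proof}
Fix an integer $r\ge4/\e$ and a prime $p\equiv1\pmod4$ such that $D=p+1\ge(r+2)^24^r$. Put $\gamma=2/\sqrt D$ and $\delta=\gamma^{r-1}/r^2$, and choose $\nu\in P_\w(G)$ with $\|\pi(\nu)\|<\delta/2$. Take a $D$-regular graph as above, with vertex set $V$.

Given functions $s_1,\dots,s_r:V\to G$ and numbers $1\le a\le b\le r$, let $\nu_{a,b}$ be the distribution of the product $s_b(v_b)\cdots s_a(v_a)$, where $v_a,\dots,v_b$ is the simple random walk on the graph started at a uniformly distributed vertex.

\begin{claim}\label{cl:labels}
If $V$ is large enough, then $s_1,\dots,s_r$ can be chosen so that $\|\pi(\nu_{a,b})\|<\delta$ for all $a\le b$.
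\end{claim}

\begin{proof}
Choose all values $s_j(v)$ independently with distribution $\nu$. The factors of $s_b(v_b)\cdots s_a(v_a)$ have distinct indices $j$, so the expectation of $\nu_{a,b}(g)$ is $\nu^{*(b-a+1)}(g)$ for every $g\in G$. Conditioning on the initial vertex, we write $\nu_{a,b}(g)$ as the mean of $|V|$ random variables with values in $[0,1]$. Two of them are independent if their initial vertices are at distance greater than $2r$. Hence the variance of $\nu_{a,b}(g)$ is at most $D^{2r+1}/|V|$.

All measures $\nu_{a,b}$ are supported in a finite set which does not depend on $V$. By Chebyshev's inequality, for large $V$ some choice of labels gives $\|\nu_{a,b}-\nu^{*(b-a+1)}\|_1<\delta/2$ for all $a\le b$. It remains to note that $\|\pi(\nu^{*(b-a+1)})\|<\delta/2$.
\end{proof}

Fix such $V$ and $s_1,\dots,s_r$. On the Hilbert space of functions $f:V\to\ell_2(G)$ consider the unitary operators $(\Pi_jf)(v)=\pi(s_j(v))f(v)$, the operator $P$ of averaging over the neighbors of a vertex, and the orthogonal projection $J$ onto the constant functions. Then $JP=J$, and $R=P-J$ has norm at most $\gamma<1$. The operator $J\Pi_bP\Pi_{b-1}\cdots P\Pi_aJ$ acts on constant functions as $\pi(\nu_{a,b})$, so its norm is less than $\delta$.

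Put $B=P\Pi_rP\Pi_{r-1}\cdots P\Pi_1$, substitute $P=J+R$ and expand. The terms containing at most one factor $J$ contribute at most $\gamma^r+r\gamma^{r-1}$ to the norm. Group the other terms by the positions of their leftmost and rightmost factors $J$. Summing within a group restores the factors $P$ between these two positions, so each group has norm less than $\delta$. There are fewer than $r^2$ groups. Therefore $\|B\|\le(r+2)\gamma^{r-1}$ and
$$\|B\|^2\le(r+2)^24^{r-1}D^{1-r}\le D^{2-r}\le D^{-r(1-\e/2)}.$$

For $t\in\IN$ the operator $JB^tJ$ acts on constant functions as the mean of $m_t=|V|D^{rt-1}$ operators of the form $\pi(g)$, one for each walk $v_1,\dots,v_{rt}$. The squared norm of their sum is at most
$$m_t^2D^{-rt(1-\e/2)}\le|V|\,m_t^{1+\e/2}.$$
Given $m\ge m_1$, choose $t$ with $m\le m_t\le D^rm$ and keep any $m$ of these operators. By (\ref{eq:mono}), the squared norm of their sum is at most $|V|(D^rm)^{1+\e/2}$. This does not exceed $m^{1+\e}$ when $m$ is large.
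\end{proof}

\section{Partitions of non-amenable groups into right-Solecki null sets}

In this section we split a non-amenable group into any finite number of sets with right-Solecki null complements. We use the standard duality between expansion and flows (cf. \cite[\S6.1]{LP}) at the exact value of the expansion constant. Then an almost optimal finite set leaves almost no slack, and this holds for all of its right shifts at once.

\begin{theorem}\label{t:conull}
For every $q\in\IN$, each non-amenable group $G$ has a partition $G=U_1\cup\dots\cup U_q$ such that $\sigma^R(G\setminus U_j)=0$ for all $j\in[q]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:Ram}, there are $m>q^4$ and $g_1,\dots,g_m\in G$ such that $T=\sum_j\pi(g_j)$ satisfies $\|T\|^2\le m^{5/4}$. Put $S=\{g_1,\dots,g_m\}$ and
$$K=\inf\big\{|SX|/|X|:X\subset G\mbox{ is finite and non-empty}\big\}.$$
The function $T\chi_X$ has support $SX$ and sum $m|X|$. By the Cauchy--Schwarz inequality, $m^2|X|^2\le|SX|\cdot\|T\|^2|X|$. Hence $K\ge m^{3/4}$ and
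\begin{equation}\label{eq:K}
|S|/K^2\le m^{-1/2}<q^{-2}.
\end{equation}

\begin{claim}
There is a function $w:G\times S\to[0,1]$ such that
$$\sum_{s\in S}w(z,s)\le1\quad\mbox{and}\quad\sum_{s\in S}w(sx,s)\ge K\quad\mbox{for all }x,z\in G.$$
\end{claim}

\begin{proof}
By the compactness of $[0,1]^{G\times S}$, it suffices to satisfy the second condition for $x$ in a given finite set $X$. Consider the network with a source, disjoint copies of $X$ and $SX$, and a sink. Join the source to each $x\in X$ with capacity $K$, each $x\in X$ to each point of $Sx$ with infinite capacity, and each $z\in SX$ to the sink with capacity $1$. A cut whose source side meets $X$ in $X'$ has capacity at least $K|X\setminus X'|+|SX'|\ge K|X|$. The max-flow min-cut theorem yields a flow of value $K|X|$. Let $w(sx,s)$ be the flow from $x\in X$ to $sx$, and put $w=0$ elsewhere.
\end{proof}

For $L\subset S$ put
$$w(z,L)=\sum_{s\in L}w(z,s)\quad\mbox{and}\quad U_L=\{z\in G:w(z,L)>1/2\}.$$
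Disjoint sets $L$ give disjoint sets $U_L$. For a finite set $X\subset G$ and a point $z\in SX$ consider the non-empty set $L_X(z)=\{s\in S:z\in sX\}$, and let
$$F_{X,L}=\{z\in SX:L_X(z)=L\}.$$
For every $y\in G$ we have
$$\sum_{z\in SX}w(zy,L_X(z))=\sum_{x\in X}\sum_{s\in S}w(sxy,s)\ge K|X|.$$
So the non-negative numbers $1-w(zy,L_X(z))$, $z\in SX$, have sum at most $|SX|-K|X|$. Each $z\in F_{X,L}$ with $zy\notin U_L$ contributes at least $1/2$ to this sum. Consequently,
\begin{equation}\label{eq:slack}
\sup_{y\in G}|F_{X,L}\,y\setminus U_L|\le2\big(|SX|-K|X|\big).
\end{equation}

Choose non-empty finite sets $X_k$ with $|SX_k|/|X_k|\to K$. After passing to a subsequence, the limit
$$p(L)=\lim_{k\to\infty}|F_{X_k,L}|/|SX_k|$$
exists for every $L\subset S$. These limits form a probability distribution on the non-empty subsets of $S$. If $p(L)>0$, then dividing (\ref{eq:slack}) for $X=X_k$ by $|F_{X_k,L}|$ and letting $k\to\infty$, we get $\sigma^R(G\setminus U_L)=0$.

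It remains to find $q$ pairwise disjoint sets $L$ with $p(L)>0$. For every $s\in S$,
$$\sum_{L\ni s}p(L)=\lim_{k\to\infty}\frac{|sX_k|}{|SX_k|}=\frac1K.$$
So two independent random sets with distribution $p$ intersect with probability at most $|S|/K^2$. By (\ref{eq:K}), $q$ independent random sets are pairwise disjoint with positive probability. This gives pairwise disjoint sets $L_1,\dots,L_q$ with $p(L_j)>0$. Enlarging the disjoint sets $U_{L_1},\dots,U_{L_q}$ to a partition of $G$ completes the proof.
\end{proof}

\begin{corollary}\label{c:two}
Each non-amenable group is the union of two right-Solecki null sets.
\end{corollary}

\begin{remark}
The weaker statement with $\sigma_R$ in place of $\sigma^R$ can also be derived from the theory of Furstenberg and Glasner. A non-amenable group has a non-trivial minimal strongly proximal flow \cite{Gl}, and by the minimax formula \cite[3.4]{Ban} the set of times at which a point visits a proper closed subset has $\sigma_R=0$. This alone says nothing about $\sigma^R$, as Corollary~\ref{c:gap} will show.
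\end{remark}

\section{Finite sets versus finitely supported measures}

In this section we show that, after deleting a small part, every finite subset of a non-amenable group becomes negligible for suitable mixtures of measures of very different scales.

\begin{proposition}\label{p:prune}
Let $H$ be a countable non-amenable subgroup of a group $G$, and let $\e>0$. There is a family $\Ss$ of finite subsets of $G$ such that
\begin{enumerate}
\item each finite set $F\subset G$ contains a set $P\in\Ss$ with $|P|\ge(1-\e)|F|$;
\item for any $\mu\in P_\w(H)$ and $\delta>0$ there is $\nu\in P_\w(H)$ such that $(\mu*\nu)^y(P)\le\delta$ for all $P\in\Ss$ and $y\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H$ as an increasing union of finite sets $B_i$, $i\ge1$. As a representation of $H$, the space $\ell_2(G)$ is a direct sum of copies of $\ell_2(H)$. So by Kesten's theorem we can inductively choose measures $\nu_i\in P_\w(H)$ such that
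$$4^i\,|B_i|\,|D_i|\,\|\pi(\nu_i)\|^2\le2^{-i}\e,\quad\mbox{where}\quad D_i=\bigcup_{j<i}B_j\,\supp(\nu_j).$$
Call a point $y\in G$ {\em $i$-heavy} for a finite set $F$ if $\nu_i^y(g^{-1}F)>2^{-i}$ for some $g\in B_i$. Let $\Ss$ be the family of finite sets for which each point of $G$ is $i$-heavy for at most one $i$.
\smallskip

1. Let $Y_i$ be the set of $i$-heavy points for $F$. The function $y\mapsto\nu_i^y(g^{-1}F)$ equals $\pi(\nu_i)^*\chi_{g^{-1}F}$, so its squared $\ell_2$-norm is at most $\|\pi(\nu_i)\|^2|F|$. Hence $|Y_i|\le4^i|B_i|\,\|\pi(\nu_i)\|^2|F|$ and $|D_iY_i|\le2^{-i}\e|F|$. It follows that the set $P=F\setminus\bigcup_{i\ge1}D_iY_i$ has at least $(1-\e)|F|$ elements. If $y$ is $i$-heavy for $P$, then $y\in Y_i$ and $D_iy\cap P=\emptyset$, so $y$ is not $j$-heavy for $P$ for any $j<i$. Thus $P\in\Ss$.
\smallskip

2. Choose $t$ with $\supp(\mu)\subset B_t$ and $1/t+2^{-t}\le\delta$, and put $\nu=\frac1t\sum_{i=t+1}^{2t}\nu_i$. Let $P\in\Ss$ and $y\in G$. By (\ref{eq:conv}), $(\mu*\nu_i)^y(P)\le2^{-i}$ for all $i>t$ with at most one exception. Therefore $(\mu*\nu)^y(P)\le1/t+2^{-t}\le\delta$.
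\end{proof}

\section{The universality of the Solecki densities on non-amenable groups}

Each coloring $c:G\to C$ induces two densities $I\mapsto\sigma_R(c^{-1}(I))$ and $I\mapsto\sigma^R(c^{-1}(I))$ on the set of colors, the first not exceeding the second. We now show that for a non-amenable group the pairs obtained in this way are dense among all such pairs of densities.

\begin{theorem}\label{t:univ}
Let $G$ be a non-amenable group, let $\alpha\le\beta$ be rational-valued densities on a finite set $C$, and let $0<\e<1$. There is a coloring $c:G\to C$ such that for every $I\subset C$
$$\sigma_R(c^{-1}(I))=\alpha(I)\quad\mbox{and}\quad(1-\e)\beta(I)\le\sigma^R(c^{-1}(I))\le\beta(I).$$
\end{theorem}

\begin{proof}
We shall start from a coloring in which every proper set of colors is right-Solecki null, and change it on finite sets lying far apart.

Let $\I$ be the family of non-empty proper subsets of $C$. Only the sets $I\in\I$ need attention, and we may assume that $\I\ne\emptyset$. Let $q$ be a common denominator of the values of $\alpha$ and $\beta$. By Theorem~\ref{t:conull}, $G$ has a partition into sets $U_{I,j}$, $(I,j)\in\I\times[q]$, with right-Solecki null complements. For $\Lambda\subset[q]$ put $W_\Lambda=\bigcup_{I\in\I}\bigcup_{j\in\Lambda}U_{I,j}$.

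\begin{claim}\label{cl:test}
For any $I\in\I$ and $\delta>0$ there is a non-empty finite set $F=F_{I,\delta}\subset G$ such that
$$u_F^y\Big(G\setminus\bigcup_{j\notin\Lambda}U_{I,j}\Big)\le\frac{|\Lambda|}q+\delta\quad\mbox{for all $y\in G$ and $\Lambda\subset[q]$.}$$
\end{claim}

\begin{proof}
For each $j\in[q]$ choose a non-empty finite set $F_j$ with $|F_jy\cap U_{I,j}|\ge(1-\delta)|F_j|$ for all $y\in G$. Let $\ell=\prod_j|F_j|$. Since $G$ is infinite, we can take $\ell/|F_j|$ right shifts of each $F_j$ so that all chosen shifts are pairwise disjoint. Their union $F$ has $q\ell$ elements, and $u_F^y(U_{I,j})\ge(1-\delta)/q$ for all $y$ and $j$. Summing over $j\notin\Lambda$ proves the claim.
\end{proof}

Fix such sets for all $I\in\I$ and all rational $\delta>0$. If $G$ is countable, put $H=G$. Otherwise let $H$ be a countable non-amenable subgroup containing all these sets; it exists because a group whose finitely generated subgroups are amenable is amenable. Let $\Ss$ be the family given by Proposition~\ref{p:prune} for $H$ and $\e$.

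An {\em $\alpha$-task} is a pair $(J,\mu)$, where $J\in\I$ and $\mu\in P_\w(G)$ has rational values. A {\em $\beta$-task} is a pair $(J,K)$, where $J\in\I$ and $K\subset G$ is finite and non-empty. For a task $\tau$ let $J_\tau$ be its first coordinate, and let $K_\tau$ be $\supp(\mu)$ or $K$, respectively. There are $|G|$ tasks.

\begin{claim}\label{cl:far}
There are points $y_\tau\in G$ such that the sets $K_\tau y_\tau$ are pairwise disjoint and, for each finite $D\subset H$, there are only finitely many $y\in G$ for which $Dy$ meets two of these sets.
\end{claim}

\begin{proof}
If $G$ is uncountable, well-order the tasks in type $|G|$ and recursively choose $y_\tau$ so that $K_\tau y_\tau$ misses the set $\bigcup_{\tau'<\tau}HK_{\tau'}y_{\tau'}$, which has cardinality less than $|G|$. Then no coset $Hy$ meets two of the sets $K_\tau y_\tau$.

If $G$ is countable, identify the tasks with positive integers and write $G$ as an increasing union of finite sets $B_k\ni1_G$. Choose $y_k$ so that $K_ky_k$ misses $B_kB_k^{-1}\bigcup_{l<k}K_ly_l$. If $D\subset B_t$ and $Dy$ meets both $K_ly_l$ and $K_ky_k$, where $l<k$, then $k<t$. So $y$ belongs to the finite set $D^{-1}\bigcup_{l<t}K_ly_l$.
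\end{proof}

To each task $\tau$ we assign a set $\Lambda_\tau\subset[q]$ and a finite set $P_\tau\subset K_\tau y_\tau\cap W_{\Lambda_\tau}$, called the {\em patch} of $\tau$. If $\Lambda$ is a uniformly random subset of $[q]$ of a given cardinality, then each point of $G$ lies in $W_\Lambda$ with probability $|\Lambda|/q$. So the following choices are possible.
\begin{itemize}
\item For an $\alpha$-task $\tau=(J,\mu)$ choose $\Lambda_\tau$ of cardinality $q\alpha(J)$ such that $\mu^{y_\tau}(W_{\Lambda_\tau})\ge\alpha(J)$, and put $P_\tau=K_\tau y_\tau\cap W_{\Lambda_\tau}$.
\item For a $\beta$-task $\tau=(J,K)$ choose $\Lambda_\tau$ of cardinality $q\beta(J)$ such that $|Ky_\tau\cap W_{\Lambda_\tau}|\ge\beta(J)|K|$. Then choose a subset $P_\tau\in\Ss$ of $Ky_\tau\cap W_{\Lambda_\tau}$ with $|P_\tau|\ge(1-\e)\beta(J)|K|$.
\end{itemize}
For $I\in\I$ fix a color $o(I)\in C\setminus I$. For $I,J\in\I$ fix a color $a(I,J)\in J$, taking it in $J\setminus I$ whenever $J\not\subset I$. For $z\in U_{I,j}$ define
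$$c(z)=\begin{cases}a(I,J_\tau)&\mbox{if $z\in P_\tau$ for some task $\tau$},\\ o(I)&\mbox{if $z$ lies in no patch}.\end{cases}$$

Fix $I\in\I$ and put $A=c^{-1}(I)$. Each patch $P_\tau$ with $J_\tau=I$ is contained in $A$. The $\beta$-tasks therefore give $\sigma^R(A)\ge(1-\e)\beta(I)$. The $\alpha$-tasks give $\sup_y\mu^y(A)\ge\alpha(I)$ for every rational-valued $\mu\in P_\w(G)$. Such measures are $\ell_1$-dense in $P_\w(G)$, so $\sigma_R(A)\ge\alpha(I)$.

For the upper bounds we use the following consequence of the definition of $c$:
\begin{equation}\label{eq:patch}
\mbox{each $z\in A\cap U_{I,j}$ lies in a patch $P_\tau$ with $J_\tau\subset I$ and $j\in\Lambda_\tau$.}
\end{equation}
Fix a rational $\delta>0$ and let $F=F_{I,\delta}$. Suppose that a shift $Fy$ meets no patch except, possibly, $P_\tau$. Put $\Lambda=\Lambda_\tau$ if $J_\tau\subset I$, and $\Lambda=\emptyset$ otherwise. By (\ref{eq:patch}), the set $A\cap Fy$ misses $\bigcup_{j\notin\Lambda}U_{I,j}$. Claim~\ref{cl:test} and the monotonicity of $\alpha$ and $\beta$ yield
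\begin{equation}\label{eq:one}
u_F^y(A)\le\begin{cases}\alpha(I)+\delta&\mbox{if $\tau$ is an $\alpha$-task},\\ \beta(I)+\delta&\mbox{if $\tau$ is a $\beta$-task}.\end{cases}
\end{equation}
Since $\alpha\le\beta$, Claim~\ref{cl:far} and Lemma~\ref{l:finite} imply that $\sigma^R(A)\le\beta(I)+\delta$.

Next, by Proposition~\ref{p:prune}(2), choose $\nu\in P_\w(H)$ such that the measure $\mu=u_F*\nu$ satisfies $\mu^y(P)\le\delta$ for all $P\in\Ss$ and $y\in G$. Let $D=F\,\supp(\nu)\subset H$ be its support. For all but finitely many $y$ there is a task $\tau$ such that $Dy$ meets no patch except, possibly, $P_\tau$. If $\tau$ is an $\alpha$-task, then (\ref{eq:conv}) and (\ref{eq:one}) give $\mu^y(A)\le\alpha(I)+\delta$. If $\tau$ is a $\beta$-task, then $P_\tau\in\Ss$, and (\ref{eq:patch}), (\ref{eq:conv}) and Claim~\ref{cl:test} with $\Lambda=\emptyset$ give
$$\mu^y(A)\le\mu^y(P_\tau)+\mu^y\Big(G\setminus\bigcup_{j\in[q]}U_{I,j}\Big)\le2\delta.$$
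By Lemma~\ref{l:finite}, $\sigma_R(A)\le\alpha(I)+2\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

Taking $C=\{0,1\}$ with $\alpha(\{0\})=\alpha(\{1\})=\beta(\{0\})=0$ and $\beta(\{1\})=1$, we extend Theorem~\ref{t:Sol}(2) to all non-amenable groups, countable or not.

\begin{corollary}\label{c:gap}
For every $\e>0$, each non-amenable group $G$ contains a set $A$ with $\sigma_R(A)=0$, $\sigma^R(A)\ge1-\e$ and $\sigma^R(G\setminus A)=0$.
\end{corollary}

The number $\e$ cannot be removed from Theorem~\ref{t:univ} or Corollary~\ref{c:gap}, because $\sigma^R(A)=1$ implies $\sigma_R(A)=1$ \cite[6.1]{Ban}.

\section{The packing indices of cells of partitions of non-amenable groups}

Small density gives shifts which overlap little, but a large packing index requires shifts which do not overlap at all. So Problem~\ref{pr:Prot}(b) needs a different argument. We shall use the Lov\'asz Local Lemma \cite[Ch.~5]{AS} in the following form. Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $\Delta$ of the others. If $3\rho(\Delta+1)\le1$, then with positive probability none of the events occurs.

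\begin{theorem}\label{t:pack}
Let $G$ be a non-amenable group and $\e>0$. For every sufficiently large $n$ there is a partition $G=A_1\cup\dots\cup A_n$ such that $\pack(A_i)\ge n^{3/2-\e}$ for all $i\in[n]$.
\end{theorem}

\begin{proof}
Fix a positive $\eta<\min\{\e/5,1/10\}$. Throughout the proof $n$ is assumed to be large enough, and
$$m=\lfloor n^{3/2-5\eta}\rfloor,\qquad k=\lfloor n^{1/2-\eta}\rfloor,\qquad d=n^{2-\eta}.$$
Note that $m\ge n$. The first lemma selects the shifts, and the second one selects the cells.

\begin{lemma}\label{l:shifts}
There are elements $w_{i,e}\in G$, $(i,e)\in[n]\times[m]$, such that the operator
$$M=\sum_{i=1}^n\sum_{e\ne f}\pi(w_{i,f}^{-1}w_{i,e})$$
has norm at most $d$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:Ram}, there are $g_1,\dots,g_m\in G$ and $t_1,\dots,t_k\in G$ such that the operators $T=\sum_e\pi(g_e)$ and $Q=\sum_a\pi(t_a)$ satisfy $\|T\|^2\le m^{1+\eta}$ and $\|Q\|^2\le k^{1+\eta}$.

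We claim that there are functions $h_1,\dots,h_n:[m]\to[k]$ such that
\begin{equation}\label{eq:hash}
|\{i\in[n]:h_i(e)=a,\ h_i(f)=b\}|\le2n/k^2
\end{equation}
for all distinct $e,f\in[m]$ and all $a,b\in[k]$. Indeed, choose all values $h_i(e)$ independently and uniformly. The left side of (\ref{eq:hash}) is then binomial with mean $n/k^2\ge n^{2\eta}$. By Chernoff's inequality, the probability that (\ref{eq:hash}) fails for some $e,f,a,b$ is at most $m^2k^2\exp(-n^{2\eta}/3)<1$.

Put $w_{i,e}=t_{h_i(e)}g_e$. By (\ref{eq:hash}), the coefficient of each $\pi(g)$ in $M$ does not exceed its coefficient in
$$\frac{2n}{k^2}\sum_{e,f\in[m]}\sum_{a,b\in[k]}\pi(g_f^{-1}t_b^{-1}t_ag_e)=\frac{2n}{k^2}\,T^*Q^*QT.$$
Using (\ref{eq:mono}) and the inequalities $km\le n^2$ and $k\ge\frac12n^{1/2-\eta}$, we obtain
$$\|M\|\le\frac{2nm}{k}(km)^\eta\le4n^{2-2\eta}\le d.$$
\end{proof}

Let $E_i=\{w_{i,e}:e\in[m]\}$, and call an index $i$ {\em good} if $|E_i|\ge m/2$. If $i$ is not good, then $w_{i,e}=w_{i,f}$ for more than $m/2$ ordered pairs $e\ne f$. The total number of such coincidences, over all $i$, equals $\langle M\chi_{\{1_G\}},\chi_{\{1_G\}}\rangle\le d$. So at most $2d/m\le n/4$ indices are not good.

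Join distinct points $x,x'\in G$ by an {\em $i$-edge} if $x'\in E_i^{-1}E_ix$. This relation is symmetric. Taken together for all $i\in[n]$, these edges form a multigraph on $G$ of degree at most $nm^2\le n^4$.

\begin{lemma}\label{l:color}
The points of $G$ can be colored by good indices so that no $i$-edge has both ends of color $i$.
\end{lemma}

\begin{proof}
We use random lists of colors, as is done for cooperative and single-conflict colorings of graphs in \cite{ABCHJ} and \cite{BM}. By compactness, it suffices to color an arbitrary finite set $X\subset G$.

For each finite $Y\subset G$, the sum of degrees in the multigraph induced on $Y$ is at most $\langle M\chi_Y,\chi_Y\rangle\le d|Y|$. So each non-empty finite induced multigraph has a vertex of degree at most $d$. Removing such vertices one at a time and reversing the order of removal, we order $X$ so that each $x\in X$ sends at most $d$ edges to earlier points. Let $d_i(x)$ be the number of $i$-edges among them. At most $n/4$ indices have $d_i(x)>4d/n$. Hence at least $n/2$ good indices $i$ satisfy $d_i(x)\le4d/n$.

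Declare each pair $(x,i)\in X\times[n]$ {\em active}, independently, with probability $p=n/(8d)<1$. Call a good index $i$ {\em available at $x$} if $(x,i)$ is active and $(x',i)$ is not active for any earlier point $x'$ joined to $x$ by an $i$-edge. If $d_i(x)\le4d/n$, this happens with probability at least $p(1-4pd/n)=p/2$. For a fixed $x$ these events are independent, since they involve different indices $i$. So the event $N_x$ that no index is available at $x$ has probability at most
$$(1-p/2)^{n/2}\le\exp(-pn/4)=\exp(-n^\eta/32).$$
The event $N_x$ is determined by the pairs $(x',i)$ in which $x'$ is equal or adjacent to $x$. It is therefore mutually independent of the events $N_z$ with $z$ at distance greater than $2$ from $x$, that is, of all but at most $3n^8$ events. Since $3(3n^8+1)\exp(-n^\eta/32)\le1$, the Local Lemma provides an outcome in which every point has an available index.

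Color each point by an index available at it. If both ends of an $i$-edge had color $i$, then the pair formed by the earlier end and $i$ would be active, so $i$ would not be available at the later end.
\end{proof}

Let $A_i$ be the set of points of color $i$. If $gx=g'x'$ for distinct $g,g'\in E_i$, then $x$ and $x'$ are joined by an $i$-edge and cannot both lie in $A_i$. So the shifts $gA_i$, $g\in E_i$, are pairwise disjoint, and each non-empty cell has $\pack(A_i)\ge m/2\ge n^{3/2-\e}$. Subdividing a cell does not decrease the packing index, so we can make the number of non-empty cells exactly $n$.
\end{proof}

\section{Characterizing amenable groups}\label{s:char}

We can now answer Problem~\ref{pr:Sol} and Problem~\ref{pr:Prot}(a),(b),(d).

\begin{theorem}\label{t:char}
Each of the following properties of a group $G$ is equivalent to its amenability:
\begin{enumerate}
\item $\sigma_R$ is subadditive, that is, $G$ is Solecki amenable;
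\item $\sigma^R$ is subadditive;
\item $G$ is not the union of two right-Solecki null sets;
\item each finite partition of $G$ has a cell $A$ with $\sigma^R(A)>0$;
\item for every $n$, each partition of $G$ into $n$ cells has a cell $A$ with $\sigma^R(A)\ge1/n$;
\item $\sigma_R=\sigma^R$;
\item $\sigma_R$ and $\sigma^R$ vanish on the same sets;
\item for every $n$, each partition of $G$ into $n$ cells has a cell $A$ with $\pack(A)\le n$;
\item for some $\theta<3/2$ and infinitely many $n$, each partition of $G$ into $n$ cells has a cell $A$ with $\pack(A)\le n^\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is amenable, then (1)--(7) follow from Theorem~\ref{t:Sol}(1), while (8) and (9) follow from (5) and the inequality (\ref{eq:pack}). If $G$ is not amenable, then (1)--(5) fail by Corollary~\ref{c:two} and the inequality $\sigma_R\le\sigma^R$, properties (6) and (7) fail by Corollary~\ref{c:gap}, and (8) and (9) fail by Theorem~\ref{t:pack}.
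\end{proof}

The Solecki densities arose in the study of Haar null sets, and our results apply there too. A subset of a Polish group $G$ is {\em right Haar null} if it is contained in a universally measurable set $A$ such that, for some Borel probability measure $\mu$, we have $\mu(Ay)=0$ for all $y\in G$. Solecki \cite{Sol2} (who works with the inverses of these sets) proved that they form a $\sigma$-ideal in each countable product of locally compact Polish groups all but finitely many of which are amenable. He also showed that this fails in the presence of suitably embedded free subgroups. For products of countable groups we obtain an exact criterion.

\begin{corollary}
Let $G=\prod_{n\in\w}G_n$ be a product of countable discrete groups. The right Haar null subsets of $G$ form an ideal if and only if all but finitely many of the groups $G_n$ are amenable. Otherwise $G$ is the union of two Borel right Haar null sets.
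\end{corollary}

\begin{proof}
The ``if'' part is Solecki's theorem. Suppose that the set $N$ of indices of non-amenable factors is infinite. By Corollary~\ref{c:two}, for each $n\in N$ there are a partition $G_n=A_{n,0}\cup A_{n,1}$ and measures $\mu_{n,0},\mu_{n,1}\in P_\w(G_n)$ with $\sup_y\mu_{n,i}(A_{n,i}y)\le2^{-n}$. For $n\notin N$ let $\mu_{n,i}$ be any Dirac measure. The Borel sets
$$A_i=\{x\in G:x_n\in A_{n,i}\mbox{ for infinitely many }n\in N\},\quad i\in\{0,1\},$$
cover $G$. By the Borel--Cantelli Lemma, the product measure $\prod_n\mu_{n,i}$ vanishes on each right shift of $A_i$.
\end{proof}

\section{Concluding remarks and open problems}

Our results do not decide parts (c) and (e) of Problem~\ref{pr:Prot}. The exponent $3/2$ in Theorem~\ref{t:pack} is the limit of the method. Indeed, for any choice of the elements $w_{i,e}$, the coefficients of the operator $M$ are non-negative integers with sum $nm(m-1)$. Hence $\|M\|\ge\sqrt{nm(m-1)}$, while the proof of Lemma~\ref{l:color} requires $\|M\|<n^2$.

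\begin{problem}
Does Theorem~\ref{t:pack} hold for all non-amenable groups with some exponent larger than $3/2$?
\end{problem}

In an amenable group, each set $A$ with finite covering number satisfies $\pack(A)\le\cov(A)$. Theorem~\ref{t:pack} violates the corresponding inequality with $n$ different sets, and we do not know whether one set suffices.

\begin{problem}
Does every non-amenable group contain a set $A$ such that $\cov(A)$ is finite and $\cov(A)<\pack(A)$?
\end{problem}

\end{document}
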